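\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{thmtools,thm-restate}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\crefname{theoremA}{Theorem}{Theorems}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
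\newcommand{\pf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}

\title[Minimal PAC fields]{Minimal PAC fields in every characteristic and every finite
transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pseudo algebraically closed (PAC) field is \emph{minimal} if none of its proper subfields is PAC.
Fried and Jarden asked whether a minimal PAC field has to be algebraic over a finite field. A
counterexample algebraic over $\QQ$ was found recently, leaving open the case of positive
characteristic. We show that every infinite finitely generated field has an algebraic extension
which is PAC and has no proper large subfield. Minimal PAC fields therefore exist in every
characteristic and every finite transcendence degree. As a consequence we obtain non-large fields
of any positive finite transcendence degree over $\FF_p$ all of whose henselizations are separably
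closed. The main tool in characteristic $p$ is a theorem which extends certain functions, up to
Frobenius, from a curve to a surface containing it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One can force every variety over a field to have a point by adjoining points one at a time. It is
much less clear that this can be done without waste. Recall that a field $K$ is \emph{pseudo
algebraically closed} (PAC) if every geometrically integral $K$-variety has a $K$-point, and
\emph{large} (or ample) in the sense of Pop \cite{pop} if every smooth $K$-curve with one $K$-point
has infinitely many. PAC fields are large. A PAC field is \emph{minimal} if no proper subfield of it
is PAC. The classical examples are the fields
\begin{equation}\label{eq:classical}
  \bigcup_{n\geq 0}\FF_{p^{\lambda^n}}\qquad(p,\lambda\text{ prime}),
\end{equation}
which are PAC by \cite[Cor.~12.2.4]{FJ} and whose proper subfields are finite. Fried and Jarden ask
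in \cite[Problem~36.2.1]{FJ} whether there is an example which is not algebraic over a finite field.
We answer the following more precise question.

\begin{quote}
  \emph{For which characteristics, and which transcendence degrees over the prime field, does there
  exist a minimal PAC field?}
\end{quote}

The recent preprint \cite{solutions} constructs a minimal PAC field algebraic over $\QQ$ and proves
that minimal PAC fields have finite transcendence degree. It gives no example of positive
transcendence degree, and it points out an additional difficulty in characteristic $p$. A minimal
PAC field $K$ is perfect, because $K^p\cong K$. If $K$ is transcendental over $\FF_p$, it thus has
imperfect subfields with perfect hull $K$, and none of them may be PAC. Such a subfield has the same
absolute Galois group as $K$, and its henselizations are separably closed. So the two usual
obstructions to being PAC are not available.

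\subsection*{Main results}
Our first theorem says that finiteness of the transcendence degree is the only restriction. The
fields we construct are even minimal among large fields.

\begin{restatable}{theoremA}{thmMinimal}\label{thmA}
  Every infinite finitely generated field has an algebraic extension $K$ such that $K$ is PAC and no
  proper subfield of $K$ is large. In particular, minimal PAC fields exist in every characteristic
  and every finite transcendence degree.
\end{restatable}

The imperfect subfields of $K$ bear on a second question, \cite[Problem~36.2.2(b)]{FJ}. It asks for
an infinite field of finite transcendence degree, neither formally real nor PAC, all of whose
henselizations are separably closed.

\begin{restatable}{theoremA}{thmHensel}\label{thmB}
  Every infinite finitely generated field of characteristic $p>0$ has a separable algebraic
  extension $L$ which is not large and whose perfect hull is PAC. The henselization of $L$ at any
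  nontrivial valuation is separably closed.
\end{restatable}

The field $K$ is the perfect hull of the union of a tower of finitely generated fields, each step of
which adds a point to one curve. Local conditions on the steps guarantee that a large subfield
$E\subseteq K$ has perfect hull $K$. Most of the work goes into showing that $E$ is perfect. For this
we exhibit one test curve whose new points in the tower become more and more inseparable, in
independent directions. The field $E$ must contain infinitely many of them, and together they make
it perfect.

We therefore need to know \emph{all} the points that the test curve acquires in one step. Fix a prime
$\ell\in\{2,3\}$ different from $p$ and a finite field $\FF$ of characteristic $p$ with
$|\FF|\geq 36$. For a field $N\supseteq\FF$ put
\begin{equation}\label{eq:X}
  X(N):=\{x\in N: x-c\text{ is an $\ell$-th power in $N$ for every }c\in\FF\}.
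\end{equation}
The required control comes from the following result, in which $\delta(\Gamma)$ is the arithmetic
genus of $\Gamma$ minus its geometric genus.

\begin{restatable}{theoremA}{thmExtension}\label{thmC}
  Let $k\supseteq\FF$ be algebraically closed, $S$ a smooth projective surface over $k$, and
  $\Gamma\subseteq S$ an integral curve with
  \[
    K_S\cdot\Gamma\leq\Gamma^2\qquad\text{and}\qquad 16\,\delta(\Gamma)<\Gamma^2 .
  \]
  Then for every $x\in X(k(\Gamma))$ there are a power $q$ of $p$ and a function
  $\varphi\in X(k(S))$, regular at the generic point of $\Gamma$, such that $\varphi|_\Gamma=x^q$.
\end{restatable}

No genericity is assumed of $\Gamma$. This matters for us, since the constant fields in our tower
have to stay finite.

\subsection*{Relation to previous work}
The closest work is \cite{solutions}. Its Theorem~3 gives the case of \Cref{thmA} over $\QQ$, and its
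Theorem~5 shows that a solution of Problem~36.2.1 in characteristic $p$ would also solve
Problem~36.2.2(b). We take from that paper the idea of building a tower in which any new element
generates the earlier floors. Our version of this property is \Cref{prop:step}(ii), proved by a
different, local argument. The treatment of imperfect subfields is new.

Frey and Prestel showed that the henselizations of a PAC field are separably closed
\cite[\S12.5]{FJ}. Geyer and Jarden \cite{GJ} proved that the converse fails in infinite
transcendence degree, and an example of Hrushovski shows that a field with PAC perfect hull need not
be PAC. \Cref{thmB} exhibits both phenomena in algebraic extensions of $\FF_p(t)$.

The proof of \Cref{thmC} follows the vector bundle method of Bogomolov, Reider and Lazarsfeld
\cite{reider,lazarsfeld}. Extension theorems for pencils in characteristic zero are due to Serrano
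\cite{serrano} and Paoletti \cite{paoletti}. That Bogomolov's instability theorem survives in
characteristic $p$ after a Frobenius pullback is well known, see \cite{SB}. We prove the special case
we need.

\subsection*{AI Disclaimer}
The arguments and the text of this paper were produced by an AI system.

\subsection*{Organization and conventions}
\Cref{sec:setup} recalls three classical results and introduces the test curves.
\Cref{sec:extension} proves \Cref{thmC}. \Cref{sec:step} constructs one step of the tower, and
\Cref{sec:minimal} deduces Theorems~\ref{thmA} and~\ref{thmB}.

``Finitely generated'' refers to the prime field unless another base is named. We write $\bar N$,
$N^\sep$ and $N^\pf$ for the algebraic closure, separable closure and perfect hull of a field $N$,
and $\Omega_N$ for its module of absolute differentials. In characteristic $0$ we have $N^\pf=N$, and
``a power of $p$'' means $1$. A \emph{Frobenius orbit} is a set $\{x^{p^i}:i\in\ZZ\}$. Discrete
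valuations have rank one.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Three classical results}
In the first two statements, $F$ is an infinite finitely generated field.

\begin{enumerate}
  \item[(H)] \emph{Hilbert irreducibility with approximation} \cite[Lemma~3.4]{geyer}, \cite{FJ}. Let
  $f\in F[T,Y]$ be irreducible over $F(T)$ and separable in $Y$. Let $v_1,\dots,v_s$ be inequivalent
  discrete valuations of $F$. Then every nonempty open subset of the product of completions
  $\prod_iF_{v_i}$ contains infinitely many $\alpha\in F$ with $f(\alpha,Y)$ irreducible.
  \item[(S)] \emph{Split valuations} \cite{FJ}. Given a finite Galois extension of $F$, infinitely
  many inequivalent discrete valuations of $F$ split completely in it.
  \item[(dF)] \emph{De Franchis' theorem} \cite{samuel,kani}. Over an algebraically closed field of
  any characteristic, there are only finitely many nonconstant separable morphisms from a given
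  smooth projective curve to a given one of genus at least $2$.
\end{enumerate}

We also use that algebraic extensions of large fields are large, and that finitely generated fields
of characteristic $0$ are not large; see \cite{pop,BSF}.

\subsection{The test curves}
In this subsection all fields contain $\FF$. The following two properties of \eqref{eq:X} will be
used without mention. If $N'/N$ is purely inseparable, or if $N$ is algebraically closed in $N'$,
then $X(N')\cap N=X(N)$. If $N$ is perfect, then $X(N)$ is a union of Frobenius orbits, since
$c\mapsto c^p$ permutes $\FF$.

\begin{definition}
  For $b\in N$ transcendental over $\FF$, let
  \[
    B_b(N):=\{x\in N: x\in X(N)\text{ and }x+b\in X(N)\}.
  \]
\end{definition}

The sets $X(N)$ and $B_b(N)$ consist of the $x$-coordinates of the $N$-points of the affine curves
\[
  C:\ y_c^\ell=x-c\quad(c\in\FF),\qquad\qquad
  C_b:\ y_c^\ell=x-c,\quad z_c^\ell=x+b-c\quad(c\in\FF).
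\]
The linear forms on the right have distinct zeros. Hence both curves are smooth, and they are
geometrically integral by Kummer theory. The coordinate $x$ has finite fibres on them, and $C$ has
genus at least $2$ by the Riemann--Hurwitz formula.

\begin{lemma}\label{lem:orbits}
  Let $N$ be finitely generated over a field $k$. The elements of $X(N^\pf)$ which are
  transcendental over $k$ form finitely many Frobenius orbits. In particular, if $N$ is finitely
  generated, then $X(N^\pf)$ has finitely many Frobenius orbits, and $X(N)\setminus N^q$ is finite
  for every power $q$ of $p$.
\end{lemma}

\begin{proof}
  Let $t_1,\dots,t_d$ be a transcendence basis of $N/k$, and let $N_i$ be the algebraic closure of
  $k(t_1,\dots,t_i)$ in $N$. An element $x\in X(N^\pf)$ transcendental over $k$ lies in
  $N_i^\pf\setminus N_{i-1}^\pf$ for some $i\geq1$. The compositum $N':=N_i\bar N_{i-1}$ is a function
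  field of one variable over $\bar N_{i-1}$, and the orbit of $x$ contains an element of
  $X(N')\setminus N'^p$. This element is the $x$-coordinate of a nonconstant separable map from the
  curve of $N'$ to the smooth completion of $C$. By (dF) there are finitely many such maps.

  For the last sentence take $k=\FF$, and note that $N^\pf\cap\bar\FF$ is a finite field.
\end{proof}

\begin{lemma}\label{lem:B-finite}
  If $N$ is finitely generated and $b\in N^\pf$ is transcendental over $\FF$, then $B_b(N^\pf)$ is
  finite.
\end{lemma}

\begin{proof}
  For $z\in N^\pf$ transcendental over $\FF$, let $\nu(z)$ be the largest $i\in\ZZ$ with
  $z\in N^{p^i}$. Then $\nu(z^p)=\nu(z)+1$, so $z$ is determined by its orbit and by $\nu(z)$. By
  \Cref{lem:orbits}, it suffices to count the $x$ for which $x$ and $x+b$ lie in two given orbits of
  transcendental elements.

  If $\nu(x)\neq\nu(x+b)$, the smaller of the two is $\nu(b)$, which leaves at most two possibilities
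  for $x$. Suppose that $\nu(x)=\nu(x+b)$ and $\nu(x')=\nu(x'+b)$. Then $x'=x^{p^i}$ and
  $x'+b=(x+b)^{p^i}$ with the same $i$. Hence $b^{p^i}=b$, so $i=0$ and $x'=x$.
\end{proof}

\begin{corollary}\label{cor:not-large}
  In any characteristic, the perfect hull of a finitely generated field has no large subfield.
\end{corollary}

\begin{proof}
  In characteristic $0$, a subfield of a finitely generated field is finitely generated, hence not
  large. In characteristic $p$, let $N$ be finitely generated and $E\subseteq N^\pf$ large. After
  adjoining a finite field to both, we may assume that $\FF\subseteq E$ and that $X(E)$ contains an
  element $x_0\in\bar\FF$. Then $C(E)$ is infinite, so $X(E)$ also contains a transcendental element
  $x_1$. For $b:=x_1-x_0$ the curve $C_b$ has an $E$-point. Thus $B_b(E)$ is infinite, contradicting
  \Cref{lem:B-finite}.
\end{proof}

\section{Extending functions from a curve to a surface}\label{sec:extension}

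This section proves \Cref{thmC}. Let $S$ be a smooth projective surface over an algebraically closed
field $k\supseteq\FF$, and let $\Gamma\subseteq S$ be an integral curve with $\Gamma^2>0$. Put
$\delta:=\delta(\Gamma)$, and let $\tau$ be a uniformizer of the local ring $\cO_{S,\Gamma}$. Since
$\Gamma$ is nef, for any divisor $A$ on $S$ we have:
\begin{equation}\label{eq:nef}
  \text{if a nonzero section of $\cO_S(A)$ vanishes to order $\geq q$ along $\Gamma$, then }
  A\cdot\Gamma\geq q\Gamma^2 .
\end{equation}

\begin{lemma}\label{lem:pencil}
  Let $x\in k(\Gamma)$ be nonconstant of degree $e$, with $4(e+\delta)<\Gamma^2$, and let
  $\tilde x\in\cO_{S,\Gamma}$ lift $x$. For every sufficiently large power $q$ of $p$ there are a
  divisor $A$ and sections $s_0,s_1\in H^0(S,\cO_S(A))$ such that
  \[
    A\cdot\Gamma\leq 2q(e+\delta),\qquad s_1\equiv\tilde x^{\,q}s_0\pmod{\tau^q},\qquad
    s_0\not\equiv0\pmod{\tau^q}.
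  \]
\end{lemma}

\begin{proof}
  On the normalization $\tilde\Gamma$ write $x=x_1/x_0$, where $x_0,x_1$ generate a line bundle
  $\mathcal L$ of degree $e$. View $\mathcal L$ as a sheaf on $S$. Let $\cE$ and $\mathcal A$ be the
  kernel and the image of
  \[
    \cO_S^2\longrightarrow\mathcal L,\qquad (s_0,s_1)\longmapsto s_1x_0-s_0x_1 .
  \]
  The sheaf $\mathcal A$ is torsion-free of rank one on $\Gamma$, so $\cE$ is a vector bundle of rank
  two with determinant $\cO_S(-\Gamma)$. By Riemann--Roch and
  $\chi(\mathcal A)\leq\chi(\mathcal L)$,
  \[
    c_2(\cE)=\chi(\mathcal A)-\chi(\cO_\Gamma)\leq e+\delta .
  \]
  Let $\cE_q\subseteq\cO_S^2$ be the pullback of $\cE$ under the $q$-th power Frobenius of $S$, which
  is flat. Its determinant is $\cO_S(-q\Gamma)$, and $c_2(\cE_q)=q^2c_2(\cE)$. At the generic point of
  $\Gamma$ it is generated by $(1,\tilde x^{\,q})$ and $(0,\tau^q)$.

  Put $m:=\lfloor q/2\rfloor$. Riemann--Roch gives
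  \[
    \chi(\cE_q(m\Gamma))=q^2\bigl(\Gamma^2/4-c_2(\cE)\bigr)+O(1),
  \]
  which is positive for large $q$. By Serre duality, one of $\cE_q(m\Gamma)$ and
  $\cE_q((q-m)\Gamma+K_S)$ has a nonzero section. Saturating the subsheaf that it defines, we obtain
  an exact sequence
  \[
    0\longrightarrow\cO_S(-A)\longrightarrow\cE_q\longrightarrow
    \mathcal I\otimes\cO_S(A-q\Gamma)\longrightarrow0,
  \]
  where $\mathcal I$ is an ideal of finite colength and $A\cdot\Gamma\leq q\Gamma^2/2+O(1)$. The first
  map is a nonzero pair $(s_0,s_1)$ of sections of $\cO_S(A)$ with
  $s_1\equiv\tilde x^{\,q}s_0\pmod{\tau^q}$.

  Let $t:=A\cdot\Gamma/(q\Gamma^2)$, so that $0\leq t\leq\frac12+O(1/q)$. The exact sequence gives
  $q^2c_2(\cE)\geq qA\cdot\Gamma-A^2$, and the Hodge index theorem gives
  $A^2\leq(A\cdot\Gamma)^2/\Gamma^2$. Therefore
  \[
    t(1-t)\leq\frac{e+\delta}{\Gamma^2}<\frac14 .
  \]
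  This keeps $t$ away from a neighbourhood of $\frac12$ that does not depend on $q$. So $t<\frac12$
  for large $q$, and then $t/2\leq t(1-t)$ yields $A\cdot\Gamma\leq2q(e+\delta)$. Finally, if
  $\tau^q$ divided $s_0$, it would also divide $s_1$, and \eqref{eq:nef} would give $t\geq1$.
\end{proof}

\thmExtension*

\begin{proof}
  We may assume that $x$ is nonconstant and, after extracting $p$-th roots, that $x$ is not a $p$-th
  power. Let $e$ be its degree and $\tilde g$ the geometric genus of $\Gamma$. Every point above
  $c\in\FF$ has ramification index divisible by $\ell$. So Riemann--Hurwitz and adjunction give
  \[
    16e\;\leq\;-2e+|\FF|\cdot\frac e2\;\leq\;2\tilde g-2\;\leq\;\Gamma^2+K_S\cdot\Gamma
    \;\leq\;2\Gamma^2 .
  \]
  Together with $16\delta<\Gamma^2$ this shows that $4e+8\delta<\Gamma^2$.

  Choose $y_c\in k(\Gamma)$ with $y_c^\ell=x-c$. It has degree $e/\ell$. Apply \Cref{lem:pencil} to
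  $x$ and to all the $y_c$, with one large $q$, and call the results $(A,s_0,s_1)$ and
  $(A_c,t_{c,0},t_{c,1})$. The section
  \[
    t_{c,1}^\ell\,s_0-t_{c,0}^\ell\,(s_1-c^qs_0)
  \]
  of $\cO_S(A+\ell A_c)$ is congruent to $t_{c,0}^\ell s_0(\tilde y_c^{\,\ell}-\tilde x+c)^q$, hence
  to $0$, modulo $\tau^q$. On the other hand, since $\ell\leq3$,
  \[
    (A+\ell A_c)\cdot\Gamma\;\leq\;2q(e+\delta)+2q(e+\ell\delta)\;\leq\;q(4e+8\delta)\;<\;q\Gamma^2 .
  \]
  By \eqref{eq:nef} the section is zero. Thus $\varphi:=s_1/s_0$ satisfies
  $\varphi-c^q=(t_{c,1}/t_{c,0})^\ell$ for all $c\in\FF$, and so $\varphi\in X(k(S))$. As
  $s_0\not\equiv0\pmod{\tau^q}$, the function $\varphi-\tilde x^{\,q}$ vanishes along $\Gamma$.
\end{proof}

\section{Adding one point to a curve}\label{sec:step}

The whole section is devoted to the following statement.

\begin{proposition}\label{prop:step}
  Let $F$ be an infinite finitely generated field and $P:=F^\pf$. Let $D$ be a smooth projective
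  geometrically integral curve over $P$, and let $Q_1,\dots,Q_s$ be perfect subfields of $P$. There
  is a finite separable extension $F^+/F$, with perfect hull $P^+$, such that:
  \begin{enumerate}
    \item[(i)] $D(P^+)\neq D(P)$;
    \item[(ii)] if $y\in P^+\setminus P$ is algebraic over $Q_i$, then $P\subseteq Q_i(y)$.
  \end{enumerate}
  Suppose in addition that $\FF\subseteq F$. Let $b\in F\setminus F^p$, let $j\geq0$, and let
  $W\subseteq\Omega_F$ be a finite union of proper subspaces. Then we can also arrange:
  \begin{enumerate}
    \item[(iii)] there is $a\in F$ with $da\notin W$ such that $a^{1/p^j}\in F(x)$ for every
    $x\in B_b(P^+)\setminus B_b(P)$.
  \end{enumerate}
\end{proposition}

If $Q_i$ has smaller transcendence degree than $P$, then (ii) says that no element of
$P^+\setminus P$ is algebraic over $Q_i$.

\subsection{The point}\label{subsec:point}
Let $g$ be the genus of $D$ and $M:=P(D)$. Choose a reduced effective divisor on $D$ of degree
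$n\geq2g+2$ and, by Riemann--Roch, a function $u\in M$ having it as divisor of poles. Then
$u\colon D\to\PP^1$ is separable of degree $n$ and \'etale above $\infty$. There are finitely many
intermediate covers $D\to D'\to\PP^1$ with $D'\to\PP^1$ of degree $>1$, including $D'=D$. On each of
them we fix a geometric point $R_{D'}$ at which $D'\to\PP^1$ ramifies.

Fix a power $q_0$ of $p$ such that these curves and maps are defined over $F^{1/q_0}$, and such that
the points $R_{D'}$ are separable over $F^{1/q_0}$. For a power $q\geq q_0$ of $p$, write
$M_q:=F^{1/q}(D)$. This is a finitely generated field with perfect hull $M^\pf$.

Given $\alpha\in F^{1/q}$, let $\xi$ be a place of $\bar M$ which is the identity on $\bar F$ and
sends $u$ to $\alpha$. We write $z(\xi)$ for the value of $z$ at $\xi$, and $F^{1/q}(\xi)$ for the
residue field of $M_q$. Our candidates are
\[
  F^+:=F^{1/q}(\xi)^q,\qquad a:=\alpha^q .
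\]

\begin{definition}
  Let $T\subseteq M_q^\sep$ be finite, and let $N$ be the Galois closure of $M_q(T)$ over
  $F^{1/q}(u)$. We call $\alpha$ \emph{$T$-generic} if the place $u=\alpha$ is unramified in $N$ with
  full decomposition group, and the conjugates of the elements of $T$ are finite at $\xi$, distinct
  ones having distinct values.
\end{definition}

If $f(u,Y)$ is an irreducible polynomial defining $N$, then all but finitely many $\alpha$ with
$f(\alpha,Y)$ irreducible are $T$-generic. For a $T$-generic $\alpha$, the extension $F^+/F$ is
separable of degree $n$, so (i) holds. Moreover, the fields $P\subsetneq P_1\subseteq P^+$ are the
residue fields of the curves $D'$ at $\xi$, and
\begin{equation}\label{eq:specialize}
  z\in T\ \text{ and }\ z(\xi)\in P^+\quad\Longrightarrow\quad z\in M_q .
\end{equation}
Indeed, in that case $\Gal(N/M_q)$ fixes $z(\xi)$, and so it fixes $z$.

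\subsection{Local conditions}

\begin{lemma}\label{lem:local}
  For every $q\geq q_0$ there are finitely many inequivalent discrete valuations of $F^{1/q}$, and a
  nonempty open subset $U$ of the product of the completions, such that \textup{(ii)} holds for every
  $\emptyset$-generic $\alpha\in U$.
\end{lemma}

\begin{proof}
  We first reduce to the case where all the degrees $[P:Q_i]$ are finite. A perfect subfield of $P$
  with the same transcendence degree has finite index, because $F$ is finitely generated. If $Q_i$
  has smaller transcendence degree, let $\tilde Q$ be its algebraic closure in $P$ and let
  $t_1,\dots,t_r$ be a transcendence basis of $P/\tilde Q$. For a prime $\lambda\neq p$, the field
  $Q':=\tilde Q(t_1^\lambda,t_2,\dots,t_r)^\pf$ is a proper subfield of $P$ of finite index. If $y$ is
  algebraic over $Q_i$, then $P$ and $\tilde Q(y)$ are linearly disjoint over $\tilde Q$, so
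  $P\cap Q'(y)=Q'\neq P$. Hence (ii) for $Q'$ implies (ii) for $Q_i$.

  Now fix one of the subfields $Q$ and one of the covers $D'$. Let $\hat P/Q$ be a finite Galois
  extension containing $P$ over which $R_{D'}$ and the poles of $u$ are rational. By (S), applied to
  $Q\cap F$, there is a valuation $v$ of $Q$ which is discrete on $Q\cap F$ and splits completely in
  $\hat P$. Its extensions $v_1,\dots,v_e$ to $P$ restrict to inequivalent discrete valuations of
  $F^{1/q}$. As there are infinitely many choices for $v$, we may use disjoint sets of valuations for
  different pairs $(Q,D')$. We impose two conditions on $\alpha$:
  \begin{itemize}
    \item at $v_1$, the fibre of $D'$ above $\alpha$ does not split completely;
    \item at $v_2,\dots,v_e$, the fibre of $D$ above $\alpha$ splits completely.
  \end{itemize}
  By Hensel's lemma the second holds when $\alpha$ is close to $\infty$. For the first, $R_{D'}$ gives
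  a rational point of $D'$ over the completion at $v_1$. In terms of a local parameter $z$ at this
  point, $u=\beta+cz^{m}+\cdots$ with $c\neq0$ and $m\geq2$. If $v_1(\alpha-\beta)$ is large, some
  point of the fibre satisfies $m\,v_1(z)=v_1(\alpha-\beta)-v_1(c)$. This point is not rational when
  the right-hand side is not divisible by $m$. So both conditions hold on a nonempty open set. Doing
  this for all pairs $(Q,D')$ defines $U$.

  Let $\alpha\in U$ be $\emptyset$-generic, let $y\in P^+\setminus P$, and suppose that
  $P\not\subseteq Q(y)$. Then some $\sigma\in\Gal(\bar P/Q(y))$ is not the identity on $P$. The field
  $P(y)$ is the residue field of some $D'$; consider the valuations attached to $(Q,D')$. By the first
  condition, $v_1$ has an extension $w$ to $\bar P$ whose decomposition group $G_w$ moves $y$. Since
  $v$ splits completely in $\hat P$, decomposition groups over $Q$ and over $P$ agree, and
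  $w\circ\sigma$ restricts on $P$ to some $v_i$ with $i\neq1$. By the second condition, its
  decomposition group $\sigma^{-1}G_w\sigma$ fixes $P^+$. Hence $G_w$ fixes $\sigma(y)=y$, a
  contradiction.
\end{proof}

By (H), this already proves \Cref{prop:step} without part (iii).

\subsection{A curve with few singularities}

\begin{convention}
  For the rest of the section we assume the hypotheses of (iii). Choose a separating transcendence
  basis $t_1,\dots,t_d$ of $F/\FF$, and let $k$ be the algebraic closure of
  $\FF(t_1,\dots,t_{d-1})$ in $F$. Then $F/k$ is regular of transcendence degree one. We add $k^\pf$
  to the list $Q_1,\dots,Q_s$, so that (ii) implies that $F^+/k$ is regular as well.
\end{convention}

Fix $q\geq q_0$. Let $Z$ be the smooth projective curve over $\bar k$ with function field
$F^{1/q}\bar k$. Let $f\colon S\to Z$ be a smooth projective surface over $\bar k$, with generic fibre
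$D$, on which $u$ is a morphism. Thus $\bar k(S)=M_q\bar k$. For $\alpha\in\bar k(Z)$, let
$\Delta_\alpha$ be the pullback of the graph of $\alpha$ under $(f,u)\colon S\to Z\times\PP^1$, and let
$\Gamma_\alpha$ be its horizontal part. If $\alpha\in U$ is $\emptyset$-generic, then $\Gamma_\alpha$
is an integral curve with function field $F^{1/q}(\xi)\bar k$, because $F^+/k$ is regular. In this
case $\xi$ restricts on $\bar k(S)$ to the place defined by $\Gamma_\alpha$.

\begin{lemma}\label{lem:alpha}
  For every $q\geq q_0$ and every finite $T\subseteq M_q^\sep$ there is a $T$-generic $\alpha\in U$
  such that $da\notin W$ and $\Gamma_\alpha$ satisfies the hypotheses of \Cref{thmC}.
\end{lemma}

\begin{proof}
  We take $\alpha=\alpha_0+\gamma^p$, choosing first $\alpha_0$ and then $\gamma$ in $F^{1/q}$. The
  differential $d\alpha=d\alpha_0$ does not depend on $\gamma$, and this will confine the
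  singularities to a fixed set of fibres.

  \medskip\noindent\emph{Choice of $\alpha_0$.}
  We require that $\alpha_0\in U$, that $\alpha_0$ is not a branch value of $u$, that
  $d(\alpha_0^q)\notin W$, and that the form $\omega:=du-f^*d\alpha_0$ on $S$ has no zero on the part
  $u\neq\infty$ of the generic fibre. Such a zero can only be one of the finitely many ramification
  points of $u\colon D\to\PP^1$. Since $f$ is smooth at these points, each of them excludes at most
  one value of $d\alpha_0$ in $\Omega_{\bar k(Z)/\bar k}$. The last two requirements thus say that
  $d\alpha_0\in\Omega_{F^{1/q}}$ avoids finitely many proper affine subspaces.

  The exact forms span $\Omega_{F^{1/q}}$, and they form a vector space over the infinite field of
  $p$-th powers. So some $d\beta$ is parallel to none of these affine subspaces. Pick
  $\alpha_1\in U\cap F^{1/q}$. There are infinitely many $\eta$ with $\alpha_1+\eta^p\beta\in U$, and
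  all but finitely many of them give a suitable $\alpha_0=\alpha_1+\eta^p\beta$.

  \medskip\noindent\emph{The singularities.}
  Choose a finite set $\Sigma\subseteq Z$ such that, over $Z\setminus\Sigma$, the function $\alpha_0$
  is regular, the map $(f,u)$ is finite and is \'etale along $u=\infty$, and $\omega$ has no zero on
  $u\neq\infty$. Over $Z\setminus\Sigma$ the divisor $\Delta_\alpha$ is then horizontal and smooth,
  whatever $\gamma$ is. Indeed, where $u=\infty$ it is the preimage of a smooth curve under an \'etale
  map, and elsewhere it has the equation $u-\alpha=0$, with differential $\omega$.

  Let $z\in\Sigma$, with uniformizer $t$, and suppose that $\gamma$ vanishes to high order at $z$. Near
  a point of $f^{-1}(z)$, write the equation of $\Delta_{\alpha_0}$ as $w\theta_0$, where $w$ defines
  the vertical part and $\theta_0$ defines $\Gamma_{\alpha_0}$. The equation of $\Delta_\alpha$ is
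  congruent to $w\theta_0$ modulo a high power of $t$, and $w$ divides a fixed power of $t$. So this
  equation is $w\theta$, with $\theta\equiv\theta_0$ modulo a high power of $t$. In particular
  $\Delta_\alpha$ and $\Delta_{\alpha_0}$ have the same vertical part $V$.

  The curve $\Gamma_{\alpha_0}$ is reduced. Hence, at each of its points above $z$, the ideal generated
  by $\theta_0$ and its partial derivatives has finite colength. By Nakayama's lemma it equals the
  corresponding ideal for $\theta$. This colength bounds the local $\delta$-invariant of
  $\Gamma_\alpha$, because the partial derivatives lie in the conductor. We conclude that
  $\delta(\Gamma_\alpha)=O(1)$, uniformly for all $\gamma$ that vanish to sufficiently high order on
  $\Sigma$.

  \medskip\noindent\emph{Choice of $\gamma$.}
  Let $h$ be the degree of $\alpha$ on $Z$, and let $\Phi$ be the class of a fibre of $f$. Numerically
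  $\Gamma_\alpha\equiv u^*(\infty)+h\Phi-V$, so
  \[
    \Gamma_\alpha^2=2nh+O(1),\qquad K_S\cdot\Gamma_\alpha=(2g-2)h+O(1).
  \]
  As $n>g$, the two inequalities of \Cref{thmC} hold once $h$ is large. We therefore ask $\gamma$ to be
  small at the valuations defining $U$ and at the valuations of $F^{1/q}$ below $\Sigma$, and to have
  a pole of large order at one further place of $F^{1/q}/k^{1/q}$. An irreducible separable polynomial
  stays irreducible over a purely inseparable extension, such as the one given by substituting
  $\alpha_0+\gamma^p$ for $u$ with $\gamma$ an indeterminate. So (H) provides a $\gamma$ as required
  for which $\alpha$ is $T$-generic.
\end{proof}

\subsection{New points are very inseparable}

\begin{proof}[Proof of \Cref{prop:step}\textup{(iii)}]
  We choose $q$, $T$ and $\alpha$, in this order.

  \medskip\noindent\emph{Choice of $q$.}
  By Lemmas~\ref{lem:orbits} and~\ref{lem:B-finite}, the set
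  \[
    \Psi:=\Bigl(\bigl(X(M_{q_0})\setminus M_{q_0}^p\bigr)\cup B_b(M^\pf)\Bigr)\setminus P
  \]
  is finite. Each $\psi\in\Psi$ is transcendental over $F$, so there is an irreducible polynomial
  $R_\psi\in F[Y_1,Y_2]$, of positive degree in $Y_2$, with $R_\psi(\psi,u)=0$. Let $q_1$ be a power of
  $p$ bounding all these degrees, and fix $q\geq\max(q_0,q_1p^j)$.

  If $\psi(\xi)$ is finite, then $R_\psi(\psi(\xi),Y_2)\neq0$ by irreducibility. So $\alpha$ has degree
  at most $q_1$ over $F(\psi(\xi))$, over which it is purely inseparable. Hence
  $\alpha^{q_1}=a^{q_1/q}$ lies in this field, and
  \begin{equation}\label{eq:deep}
    a^{1/p^j}\in F(\psi(\xi))\qquad\text{for every $\psi\in\Psi$ which is finite at $\xi$.}
  \end{equation}

  \medskip\noindent\emph{Choice of $T$ and $\alpha$.}
  By \Cref{lem:orbits}, the set $X((M_{q_0}\bar k)^\pf)\setminus\bar k$ consists of finitely many
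  Frobenius orbits. Choose a set $\mathcal X\subseteq M_{q_0}^\sep$ of representatives. By the same
  lemma, $\mathcal Y:=X(M_{q_0})\setminus M_{q_0}^{pq}$ is finite. Let $T$ consist of $\mathcal X$ and
  of all the $\ell$-th roots of the elements
  \[
    \varphi-c,\qquad\psi+b-c,\qquad\psi-b-c\qquad(\varphi\in\mathcal X,\ \psi\in\mathcal Y,\ c\in\FF).
  \]
  Take $\alpha$ as in \Cref{lem:alpha}. Then (i) and (ii) hold, and $da\notin W$.

  \medskip\noindent\emph{Claim: every $x\in X(P^+)$ equals $\psi(\xi)$ for some $\psi\in X(M^\pf)$.}
  If $x\in\bar k$, then $x\in X(P)$, because $\bar k\cap P^+=k^\pf$; take $\psi=x$. Otherwise apply
  \Cref{thmC} to $\Gamma_\alpha$ and to a Frobenius power of $x$ lying in $F^{1/q}(\xi)$. We find
  $\varphi\in\mathcal X$ such that $\varphi(\xi)$ is in the Frobenius orbit of $x$. In particular
  $\varphi(\xi)\in X(P^+)$. By \eqref{eq:specialize}, the field $M_q$ contains $\varphi$ and an
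  $\ell$-th root of each $\varphi-c$. So $\varphi\in X(M^\pf)$, and a suitable element of its orbit
  proves the claim.

  \medskip\noindent\emph{Conclusion.}
  Let $x\in B_b(P^+)\setminus B_b(P)$. By \eqref{eq:deep}, it suffices to find $\psi\in\Psi$ with
  $\psi(\xi)\in F(x)$. Use the claim to write $x=\psi_1(\xi)$ and $x+b=\psi_2(\xi)$, with
  $\psi_1,\psi_2\in X(M^\pf)$.

  \emph{Case 1: some $\psi_i$ lies in $\mathcal Y$.} Put $\psi:=\psi_1$ if $i=1$ and $\psi:=\psi_2-b$
  if $i=2$, so that $\psi(\xi)=x$. Applying \eqref{eq:specialize} to the $\ell$-th roots of
  $\psi_1+b-c$, respectively of $\psi_2-b-c$, we get $\psi\in B_b(M^\pf)$. If $\psi$ were in $P$, then
  $x=\psi\in B_b(P)$. Hence $\psi\in\Psi$.

  \emph{Case 2: some $\psi_i$ lies neither in $M_{q_0}$ nor in $P$.} Then some power
  $\psi=\psi_i^{p^m}$ with $m\geq1$ lies in $X(M_{q_0})\setminus M_{q_0}^p$. It belongs to $\Psi$, and
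  $\psi(\xi)\in F(x)$.

  Suppose neither case occurs. Then each $\psi_i$ lies either in $M_{q_0}^{pq}$, in which case
  $\psi_i(\xi)\in(F^+)^p$, or in $P\setminus F^{1/q_0}$, in which case $\psi_i(\xi)=\psi_i$. If both are
  of the first kind, then $b\in(F^+)^p$, which is impossible as $F^+/F$ is separable. If both are of
  the second kind, then $x\in B_b(P)$. If there is one of each kind, then both $x$ and $x+b$ lie in
  $F^+$, so the one of the second kind lies in $P\cap F^+=F$. Each alternative is a contradiction.
\end{proof}

\section{Minimal PAC fields}\label{sec:minimal}

\subsection{The tower}\label{subsec:tower}
Let $F_0$ be an infinite finitely generated field. In characteristic $p$, choose
$b\in F_0\setminus F_0^p$, and replace $F_0$ by a finite separable extension so that
$\FF\subseteq F_0$ and $C_b(F_0)\neq\emptyset$. Let $d$ be the transcendence degree of $F_0$, and let
$T_0,T_1,\dots$ enumerate the finite subsets of $\bar F_0$.

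We build finite separable extensions $F_0\subseteq F_1\subseteq\cdots$, with perfect hulls $P_m$. The
field $F_{m+1}$ is obtained by applying \Cref{prop:step} to $F_m$ with the following data.
\begin{itemize}
  \item The curve $D$ is chosen by a diagonal enumeration, in such a way that every smooth projective
  geometrically integral curve defined over some $P_i$ is treated at infinitely many steps.
  \item The subfields are the perfect hulls of the fields generated by those $T_i$ with $i\leq m$ and
  $T_i\subseteq P_m$.
  \item In characteristic $p$ we take $j=m$, and we write $a_m\in F_m$ for the element given by (iii).
  The set $W\subseteq\Omega_{F_m}$ is the union of the subspaces spanned by at most $d-1$ of the forms
  $da_0,\dots,da_{m-1}$.
\end{itemize}
Since the steps are separable, $b$ never becomes a $p$-th power, and linear independence of
differentials is preserved along the tower. Thus any $d$ of the forms $da_m$ are linearly independent.
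Put
\[
  L:=\bigcup_mF_m,\qquad K:=L^\pf=\bigcup_mP_m .
\]

\subsection{Proof of the main results}

\thmMinimal*

\begin{proof}
  Let $K$ be as above. Every geometrically integral curve over $K$ is birational to a smooth
  projective curve defined over some $P_m$. By (i), it has infinitely many $K$-points. As the PAC
  property can be tested on curves \cite[Thm.~12.2.3]{FJ}, the field $K$ is PAC. Let $E\subseteq K$ be
  a large subfield. We show that $E=K$.

  \medskip\noindent\emph{Step 1: $E^\pf=K$.}
  Choose $i$ such that $T_i$ is a transcendence basis of $E$ over the prime field, and let
  $Q\subseteq E^\pf$ be the perfect hull of the field it generates. By \Cref{cor:not-large}, $E$ is not
  contained in any $P_m$. So for arbitrarily large $m$ there is $y\in E$ with
  $y\in P_{m+1}\setminus P_m$. This element is algebraic over $Q$, and for large $m$ part (ii) gives
  $P_m\subseteq Q(y)\subseteq E^\pf$. In characteristic $0$ we are done.

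  \medskip\noindent\emph{Step 2: $E$ is perfect.}
  By Step~1, $F_0\subseteq E^{1/q}$ for some power $q$ of $p$. The field $E^{1/q}\subseteq K$ is
  isomorphic to $E$, hence large, and it equals $K$ only if $E$ does. So we may assume that
  $F_0\subseteq E$. Each $F_m$ is then separable and purely inseparable over $E$, whence
  $L\subseteq E$.

  The curve $C_b$ has an $E$-point, so $B_b(E)$ is infinite. This set is contained in the union of the
  sets $B_b(P_m)$, each of which is finite by \Cref{lem:B-finite}. Therefore $E$ meets
  $B_b(P_{m+1})\setminus B_b(P_m)$ for infinitely many $m$. By (iii),
  \[
    a_m^{1/p^m}\in E\qquad\text{for infinitely many }m .
  \]
  Given $j$, choose $d$ such indices $m_1,\dots,m_d\geq j$. The forms $da_{m_i}$ are a basis of
  $\Omega_L$, so the $a_{m_i}$ are a separating transcendence basis of $L$ over $\FF_p$. Hence
  $L^{1/p^j}$ is separable algebraic over the subfield
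  $\FF_p\bigl(a_{m_1}^{1/p^j},\dots,a_{m_d}^{1/p^j}\bigr)$ of $E$. Its elements are also purely
  inseparable over $E$, so $L^{1/p^j}\subseteq E$. As $j$ is arbitrary, $E=K$.

  \medskip
  PAC fields are large, so $K$ is a minimal PAC field. It has the characteristic and the transcendence
  degree of $F_0$. The only case not covered by an infinite finitely generated field is transcendence
  degree $0$ in characteristic $p$, where \eqref{eq:classical} applies.
\end{proof}

\thmHensel*

\begin{proof}
  Take $L$ as in \Cref{subsec:tower}. Its perfect hull is $K$, and $L\neq K$ because $b\notin L^p$. So
  $L$ is not large, by the proof of \Cref{thmA}. If $L^h$ is the henselization of $L$ at a nontrivial
  valuation, then $(L^h)^\pf$ is a henselization of the PAC field $K$. It is separably closed by the
  Frey--Prestel theorem \cite[\S12.5]{FJ}, and hence so is $L^h$; compare \cite[Remark~2.7(a)]{GJ}.
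\end{proof}

\begin{remark}
  By \cite[Thm.~5]{solutions}, a minimal PAC field has finite transcendence degree. Together with
  \Cref{thmA}, this answers the question of the introduction completely: in any characteristic, a
  minimal PAC field of transcendence degree $d$ exists if and only if $d$ is finite. Our construction
  makes no attempt to keep the absolute Galois group small, which suggests a further question.
  \begin{quote}
    \emph{Is there a minimal PAC field of positive transcendence degree which is pseudofinite?}
  \end{quote}
\end{remark}

\end{document}
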